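\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ti}{T_{\rm ig}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{The ignition threshold of a parabolic system modeling thermal explosion with reactant consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The system $\theta_t=\Delta\theta+\lam Y^mg(\theta)$, $Y_t=d\Delta Y-\eps\lam Y^mg(\theta)$, with an Arrhenius rate $g$, describes the self-heating of a reactant in a closed vessel with cooled walls. We determine its explosion limit at large activation energy $1/\eps$, for every smooth vessel of dimension at most nine and every diffusivity $d\ge0$. There is a value $\lam_c$ such that, outside a window of width $O(e^{-c/\eps})$, the temperature stays of order one for all time if $\lam<\lam_c$, and reaches order $1/\eps$ if $\lam>\lam_c$. We also prove that $\lam_c$ differs from the Frank-Kamenetskii value by explicit terms of orders $\eps^{2/3}$ and $\eps\log(1/\eps)$, up to an error $O(\eps)$.
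\end{abstract}

\section{Introduction}

A material undergoing an exothermic reaction heats itself, and the heat speeds up the reaction. In a small vessel the walls remove the heat, and the reactant is used up slowly. In a large vessel the temperature runs away. The basic problem of thermal explosion theory is to find the size that separates these two regimes.

When heat is transported by conduction, the standard model (see \cite{FK,Sa,BE}) for the temperature excess $\theta$ and the reactant concentration $Y$ is
\[
\begin{cases}
\theta_t-\Delta\theta=\lam Y^mg(\theta),\qquad Y_t-d\Delta Y=-\eps\lam Y^mg(\theta)&\text{in }\Omega\times(0,\infty),\\
\theta=0,\qquad d\,\partial_\nu Y=0&\text{on }\partial\Omega\times(0,\infty),\\
\theta(x,0)=0,\qquad Y(x,0)=1&\text{in }\Omega,
\end{cases}\tag*{$(P)_{\lam,\eps}$}
\]
where
\[
g(\theta)=\exp\Big(\frac{\theta}{1+b\eps\theta}\Big).
\]
The Frank-Kamenetskii parameter $\lam>0$ is proportional to the square of the size of the vessel. The number $m\ge1$ is the order of the reaction, and $d\ge0$ is the inverse Lewis number, so that $d=0$ for a solid. The small parameter $\eps$ is inversely proportional to the activation energy. The product $\eps\theta$ measures the temperature excess in units of the adiabatic temperature rise, and $b>0$ is the ratio of that rise to the wall temperature. Since $g$ is bounded on $[0,\infty)$, there is a unique global solution, with $\theta\ge0$ and $0<Y\le1$.

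Throughout the paper $\Omega\subset\R^N$ is a smooth bounded domain with $N\le9$, the numbers $m,b,d_0$ are fixed, and $0\le d\le d_0$. The bound $d_0$ is arbitrary.

The classical theory sets $\eps=0$. Then $Y\equiv1$, and the temperature solves
\[
\Theta_t-\Delta\Theta=\lam e^\Theta\quad\text{in }\Omega,\qquad\Theta=0\quad\text{on }\partial\Omega.\tag*{$(G)_\lam$}
\]
We shall use the following two facts about this equation.

\medskip
\noindent{\bf Theorem A (see \cite{CR}).} {\em There is $\lam^*\in(0,\infty)$ such that $(G)_\lam$ has a classical steady state if and only if $\lam\le\lam^*$. For $\lam=\lam^*$ the steady state $w$ is unique, and the first Dirichlet eigenvalue of $-\Delta-\lam^*e^w$ is zero.}

\medskip
\noindent{\bf Theorem B (see \cite{La,BE,BCMR}).} {\em The solution of $(G)_\lam$ with zero initial data is nondecreasing in time. It is global and bounded if $\lam\le\lam^*$, and it blows up in finite time if $\lam>\lam^*$.}

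\medskip
For $\eps>0$ there is no blow-up and there is no burning steady state, so explosion must be defined in another way.

\medskip
\noindent{\bf Definition 1.1.} {\em The ignition time $\Ti\in(0,\infty]$ of a solution of $(P)_{\lam,\eps}$ is the first time at which $\max_{\bar\Omega}\theta=c_0/\eps$. Here $c_0=c_0(N,b)>0$ is the constant of Lemma \ref{hot}.}

\medskip
Ignition thus means that a fixed fraction of the adiabatic temperature rise is reached. The order $1/\eps$ cannot be improved in general, since $\eps\theta+Y\le1$ when $d=1$.

The effect of consumption on the explosion limit has been studied since the work of Frank-Kamenetskii \cite{FK} and Thomas \cite{Th}, mostly for the two ordinary differential equations that describe a uniform temperature. For those equations, Kassoy and Li\~n\'an \cite{KL} found by matched asymptotics that the critical parameter is multiplied by $1+2.946\,(m\eps)^{2/3}+\cdots$, the constant coming from the first zero of the Airy function. The critical trajectory follows a repelling slow manifold \cite{BG,GS}, and the theory of \cite{MR} makes such planar expansions rigorous, including a logarithmic term.

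For distributed temperatures, corrections to the critical value were computed by asymptotic methods; see in particular \cite{BFG} and \cite{GS}. We claim no priority for the form of the leading correction. The rigorous results known to us, beginning with Sattinger \cite{Sa} (see also \cite{BE}), compare the system with the equation without consumption and do not resolve the transition. There is also a local theory of folds for fast-slow partial differential equations, with finitely many slow variables \cite{ADVW} or through Galerkin truncations \cite{EHK}. It does not follow a solution up to ignition, and for $d=0$ the slow variable here is an arbitrary function of $x$. To our knowledge, it had not been proved that $(P)_{\lam,\eps}$ has a single sharp explosion limit, nor that the formal corrections give its value.

Our purpose is to prove both statements. Let $V=\lam^*e^w$ and $L=\Delta+V$, and write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\Omega)$. Let $\phi>0$ span the Dirichlet kernel of $L$, with $\la\phi,\phi\ra=1$. Put
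\begin{equation}\label{const}
\alpha=\int_\Omega V\phi,\qquad\gamma=\frac12\int_\Omega V\phi^3,\qquad\gamma_3=\int_\Omega V\Big(\phi^2\psi+\frac{\phi^4}6\Big),
\end{equation}
where $\psi$ solves $-L\psi=\frac12V\phi^2-\gamma\phi$, with $\psi=0$ on $\partial\Omega$ and $\la\psi,\phi\ra=0$. Let $S(t)$ be the Neumann semigroup generated by $d\Delta$, which is the identity if $d=0$. Its limit $\Pi$ as $t\to\infty$ is the mean value if $d>0$, and the identity if $d=0$. Finally, let
\[
\sigma=\la V\phi,\Pi V\ra,\qquad\sigma_1=\la V\phi,\Pi(V\phi)\ra .
\]
We show in Section 4 that for small $\eps$ there is a number $\lam_c=\lam_c(\eps,d)$ with the following properties.

\begin{itemize}
\item Suppose $|\lam-\lam_c|\ge e^{-c_*/\eps}$, and set $\ell=\log(2+|\lam-\lam_c|^{-1})$. Then
\begin{align}
\theta&\le w+C(\eps\ell)^{1/3}\quad\text{in }\Omega\times(0,\infty)&&\text{if }\lam<\lam_c,\label{sub}\\
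\Ti&\le C\eps^{-1/3}\ell^{2/3}&&\text{if }\lam>\lam_c.\label{super}
\end{align}

\item Let $-\omega_0=-2.3381\ldots$ be the largest zero of the Airy function Ai. For each fixed $d\ge0$,
\begin{equation}\label{expansion}
\frac{\lam_c}{\lam^*}=1+K_1(m\eps)^{2/3}+K_2\,m\eps\log\frac1\eps+O(\eps),\qquad
K_1=\frac{\omega_0\sigma^{2/3}}{\alpha\gamma^{1/3}},\quad K_2=\frac{\gamma_3\sigma-\gamma\sigma_1}{3\alpha\gamma^2}.
\end{equation}

\item The coefficients in \eqref{expansion} may jump at $d=0$. Uniformly for $0\le d\le d_0$ we have
\begin{equation}\label{uniform}
\frac{\lam_c}{\lam^*}=1+\frac{E}{\alpha\gamma}+O\Big(\eps\log\frac1\eps\Big),
\end{equation}
where $E$ is the lowest Dirichlet eigenvalue of $-\frac{d^2}{dt^2}+\gamma U(t)$ on $(0,\infty)$, and
\begin{equation}\label{U}
U(t)=m\eps\int_0^t\la V\phi,S(s)V\ra\,ds .
\end{equation}
\end{itemize}

No symmetry or convexity of $\Omega$ is assumed. We do not describe the solutions inside the exponentially small window. The proofs use $g$ only on $[0,1/\eps]$, so they also cover the exponential approximation $b=0$, after $g$ is cut off above $1/\eps$.

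Section 2 reduces the flow near $w$ to a Riccati equation. Two difficulties remain after this reduction. First, a solution that leaves a neighborhood of $w$ might exhaust its reactant, in a small hot spot or next to the cold wall, before it becomes very hot. This is excluded in Section 3. Second, the system has no comparison principle, because a larger $\lam$ also burns the reactant faster. In Section 4 we recover enough monotonicity in $\lam$ to show that the transition occurs only once.

\section{Behavior of solutions for $\lam$ close to $\lam^*$}

In this section we follow the solution while it stays near $w$. The method is to use the slow approach of the critical solution to $w$, and then to project on $\phi$. It goes back to Lacey \cite{La}, and was used for quenching times by Ghoussoub and Guo \cite[Section 2.1]{GG}.

Positive constants $c,C$, and the constants in $O(\cdot)$ and $\asymp$, are independent of $\eps$, $\lam$ and $d$ unless we say otherwise. We write $\|f\|$ for the supremum norm, $\|f\|_\phi=\|f/\phi\|$, and $Qf=f-\la f,\phi\ra\phi$. By Hopf's lemma, $\phi$ is comparable to the distance from $\partial\Omega$. The spectral gap of $L$ and the usual gradient estimates for its Dirichlet semigroup give $\kappa>0$ such that
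\begin{equation}\label{semi}
\begin{gathered}
\|e^{tL}Qf\|_\phi\le Ce^{-2\kappa t}\min\{\|f\|_\phi,\ t^{-1/2}\|f\|\},\\
\|e^{tL}Qf\|\le Ce^{-2\kappa t}\|f\|,\qquad\|e^Lf\|\le C\la|f|,\phi\ra .
\end{gathered}
\end{equation}
Suppose that $q=Qq$ solves the Dirichlet problem for $q_t=Lq+Qf$, that $\|f(t)\|\le h(t)$, and that $e^{\kappa t}h(t)$ is nondecreasing. Then Duhamel's formula gives
\begin{equation}\label{duh}
\|q(t)\|_\phi\le Ce^{-2\kappa(t-s)}\|q(s)\|_\phi+Ch(t)\qquad(t\ge s).
\end{equation}
The same holds with $\|\cdot\|$ in place of $\|\cdot\|_\phi$.

For a solution of $(P)_{\lam,\eps}$ we set
\[
\lam=\lam^*e^\mu,\qquad k=\eps^{1/3},\qquad z=1-Y,\qquad u=\theta-w=a(t)\phi+q,\quad q=Qu .
\]
The reaction rate $R=\lam Y^mg(\theta)$ can be written as
\[
R=Ve^{u+\xi},\qquad\xi=\mu+m\log(1-z)-\frac{b\eps\theta^2}{1+b\eps\theta}.
\]
With $F=V(e^{u+\xi}-1-u)$ we have $u_t=Lu+F$, and the system becomes
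\begin{equation}\label{sys}
a'=\la F,\phi\ra,\qquad q_t=Lq+QF,\qquad z(t)=\eps\int_0^tS(t-s)R(s)\,ds .
\end{equation}
The semigroup $S(t)$ preserves order and constants. This has two consequences, both uniform in $d$.

\begin{itemize}
\item[(i)] If $\lam Y^m\le\lam^*$ and $\theta\le w$ in $\Omega$ at some time, then both inequalities hold at all later times. Indeed, $\max Y$ is nonincreasing and $g(\theta)\le e^\theta$. In particular $\theta\le w$ for all time when $\mu\le0$.

\item[(ii)] While $\theta$ is bounded, $\|z\|$ grows at a rate $O(\eps)$. Suppose that $(\lam,\eps)\to(\lam_0,0)$, and that at some time $\|z\|\to0$ and $\|\theta-\Theta\|\to0$, where $\Theta$ solves $(G)_{\lam_0}$. By Gronwall's inequality, the same convergence holds on each later compact time interval on which $\Theta$ is bounded.
\end{itemize}

Let $\theta^*=w+a^*\phi+q^*$ be the solution for $\eps=\mu=0$. The argument of (ii) also gives, for fixed $t_0$ and small $\eps$ and $\mu\ge0$,
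\begin{equation}\label{init}
\|\theta(t)-\theta^*(t)\|_\phi\le C(t_0)(\mu+\eps)\qquad(0\le t\le t_0).
\end{equation}

\begin{lem}\label{crit}
For $t\ge1$ we have $-a^*(t)\asymp1/t$ and $\|q^*(t)\|_\phi\le Ca^*(t)^2$.
\end{lem}

\begin{proof}
We omit the stars. Since $-w\le u<0$, we have $cu^2\le F\le Cu^2$. Thus $-u$ is a positive subsolution for $\partial_t-L$, and \eqref{semi} gives $\|u(t)\|\le C|a(t-1)|$. Moreover
\[
0\le a'\le C\|u\|\,|a|\le C|a|,
\]
so $|a(t-1)|\le C|a(t)|$. Hence $\|u\|\le C|a|$ and $a'\le Ca^2$ for $t\ge1$. The Cauchy--Schwarz inequality gives $a'\ge ca^2$, and therefore $-a\asymp1/t$. It follows that $\|F\|\le C(t+2/\kappa)^{-2}$ for $t\ge0$, and \eqref{duh} gives the bound on $q$.
\end{proof}

Given $\delta>0$ and $t_0\ge2$, let $T_*$ be the first time after $t_0$ at which $|a|=\delta$ or $\eps t=\delta^2$. Put
\[
H(t)=a(t)^2+\mu+\eps t .
\]

\begin{lem}\label{red}
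There are positive constants $C_1$, $c_2\le C_2$, $\delta\le1/(2C_1)$ and $t_0$ with the following property. If $\eps$ and $\mu\ge0$ are small enough, then $-\delta/2<a(t_0)\le-c$, and on $[t_0,T_*]$ we have
\begin{gather}
\|q\|_\phi\le C_1H,\qquad c_2\eps t\le z\le C_2\eps t,\label{slave}\\
F=V\big(\tfrac12a^2\phi^2+\mu-mz\big)+O(H^{3/2}+\eps),\label{F2}\\
\tfrac12(\gamma a^2+\alpha\mu)-C_2\eps t\le a'\le2(\gamma a^2+\alpha\mu)-c_2\eps t.\label{ric}
\end{gather}
\end{lem}

\begin{proof}
We choose first $C_1$, then $\delta$ small, then $t_0$ large, and finally $\eps$ and $\mu\le\delta^2$ small. Lemma \ref{crit} and \eqref{init} give the bounds on $a(t_0)$. They also give $u\le1$ on $[0,t_0]$, and $\|q(t_0)\|_\phi\le CH(t_0)$ with $C$ independent of $\delta$ and $t_0$.

As long as $u\le1$ and $\eps t\le\delta^2$, we have $R\le C$, so that $z\le C\eps t\le\frac12$. Then also $R\ge c$ and $z\ge c\eps t$.

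Suppose that $\|q\|_\phi\le C_1H$ on $[t_0,T]$ for some $T\le T_*$. Since $H\le3\delta^2$, we have $C_1^2H\le1$. Hence, on this interval,
\[
\|u\|\le C\sqrt H\le1,\qquad\|\xi\|+\|F\|+|a'|\le CH,
\]
with $C$ independent of $C_1$. In particular $H'\ge-C\delta H\ge-\kappa H$. Now \eqref{duh} gives $\|q\|_\phi\le C'H$ on $[t_0,T]$, with $C'$ independent of $C_1$. We take $C_1=2C'$, and \eqref{slave} follows by continuity.

Taylor's formula then gives \eqref{F2}. The error there is at most $C(\delta+1/t_0)H$, so taking the inner product with $\phi$ gives \eqref{ric}.
\end{proof}

The constants of Lemma \ref{red} are fixed from now on.

\section{Ignition for $\lam>\lam^*$}

In this section we show that the temperature reaches order $1/\eps$ once the solution escapes upwards from $w$. We begin with a local criterion. It does not require any information on later consumption near the wall.

\begin{lem}\label{hot}
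There are $c_0=c_0(N,b)\in(0,1]$ and $K_0=K_0(N,m,d_0)$ with the following property. Suppose that
\[
B_{2r}(x_0)\subset\Omega,\qquad A\ge0,\qquad b\eps A^2\le1,\qquad\lam r^2e^A\ge K_0,
\]
and that at some time $s$ we have $z\le c_0$ and $\theta\ge A-|x-x_0|^2/r^2$ on $\bar\Omega$. Then $\Ti\le s+r^2$.
\end{lem}

\begin{proof}
A parabolic change of scale replaces $\lam$ by $\lam r^2$ and preserves $d$ and $\eps$. We may therefore take $x_0=0$, $s=0$ and $r=1$. Assume for contradiction that $\theta\le c_0/\eps$ for $0\le t\le\tau$, where $\tau\le1$ is chosen below.

Let $\chi\in C_c^\infty(B_2)$ be nonnegative and equal to $1$ on $B_1$. Testing the equation for $\theta$ with $\chi$ gives $\int_0^\tau\!\int R\chi\le C(N)c_0/\eps$. Since $0\le z\le1$, the equation for $z$ then gives
\[
\int_{B_1}z(x,t)\,dx\le C(N)(c_0+d_0\tau)\qquad(0\le t\le\tau).
\]
Choose $c_0$ and $\tau$ so that $bc_0\le1$ and the right side is at most $|B_1|/4$. Then, at each time in $[0,\tau]$, we have $Y\ge\frac12$ on at least half of $B_1$.

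The function $\underline\theta=A-|x|^2-2Nt$ solves the heat equation, and it lies below $\theta$ on the parabolic boundary of $\Omega\times(0,\tau)$. Thus $\theta\ge\underline\theta$, and
\begin{equation}\label{green}
(\theta-\underline\theta)(x,t)\ge\int_0^t\!\!\int_{B_1}G(x,y,t-t')R(y,t')\,dy\,dt'\qquad(x\in B_1),
\end{equation}
where $G$ is the Dirichlet heat kernel of $B_2$. Recall that $G(x,y,t)\ge ce^{-C/t}$ for $x,y\in B_1$ and $0<t\le1$.

Let $I_j=[\tau(1-2^{-j}),\tau]$, and let $h_j\ge0$ be the infimum of $\theta-\underline\theta$ over $B_1\times I_j$. We have $\log g(A)\ge A-1$. Also $(\log g)'\le1$ on $[0,\infty)$, and $(\log g)'\ge\frac14$ on $[0,c_0/\eps]$. Consequently
\[
\log g(\theta)\ge A-2-2N+h_j/4\qquad\text{on }B_1\times I_j .
\]
For $t\in I_{j+1}$, restrict the integral in \eqref{green} to $\tau2^{-j-2}\le t-t'\le\tau2^{-j-1}$. These times $t'$ lie in $I_j$, and we obtain
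\[
h_{j+1}\ge K_0\exp\big(h_j/4-C_02^j\big)
\]
with $C_0=C_0(N,m,d_0)\ge1$. Take $K_0=16C_0e^{C_0}$. By induction, $h_j\ge8C_02^j$ for all $j\ge1$. This is impossible, since $\theta(0,\tau)$ is finite.
\end{proof}

The next lemma shows that an increasing solution of $(G)_\lam$ meets this criterion strictly before it blows up. Its first step adapts the auxiliary function method of Friedman and McLeod \cite{FM}, with a correction at the boundary.

\begin{lem}\label{flat}
Let $\Theta\ge0$ be a classical solution of $(G)_\lam$ that is nondecreasing in time and blows up at a finite time $T$. Then there are $s<T$, $A\ge0$ and a ball $B_{2r}(x_0)\subset\Omega$ with $r\le1$, such that
\[
\lam r^2e^A>K_0,\qquad\Theta(x,s)\ge A+1-|x-x_0|^2/r^2\quad\text{on }\bar\Omega .
\]
\end{lem}

\begin{proof}
Constants in this proof may depend on $\Theta$ and $\lam$.

{\em Step 1: the blow-up rate.} Let $\chi_0$ solve $-\Delta\chi_0=1$ with zero boundary values. The function $\Theta_t$ is a nonnegative, nontrivial supersolution of the heat equation. After shifting time, we may assume by Hopf's lemma that $\Theta$ is smooth on $\bar\Omega\times[0,T)$ and that $\Theta_t\ge c\chi_0$ there. Set
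\[
\mathcal P=\partial_t-\Delta-\lam e^\Theta,\qquad n=\lam e^2,\qquad\chi=1-e^{-n\chi_0},\qquad Z=e^\Theta-1+\Theta-\chi .
\]
Since $\chi\le1$ and $\Delta\chi\le-ne^{-n\chi_0}$, we find
\[
\mathcal PZ\le\lam e^\Theta(3-\Theta)+\Delta\chi\le n(1-e^{-n\chi_0})\le C\Theta_t .
\]
On the other hand $\mathcal P((1+t)\Theta_t)=\Theta_t$. Moreover $Z=0$ on $\partial\Omega$, and $Z\le C\Theta_t$ at $t=0$. The maximum principle gives $Z\le C(1+t)\Theta_t$, and hence
\begin{equation}\label{FM}
e^\Theta\le2+C\Theta_t .
\end{equation}
If $e^{\Theta(x,t)}\ge4$, then $\partial_te^{-\Theta}\le-c$ at $x$ for all later times. Integrating up to $T$ gives the first bound in
\begin{equation}\label{typeI}
e^\Theta\le\frac C{T-t},\qquad|\nabla\Theta|\le\frac C{\sqrt{T-t}} .
\end{equation}
The second follows from Duhamel's formula, because $\int_0^t(t-s)^{-1/2}(T-s)^{-1}ds\le\pi(T-t)^{-1/2}$. Comparison with the ordinary differential equation also gives $\max e^{\Theta(\cdot,t)}\ge1/(\lam(T-t))$.

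{\em Step 2: a spatially constant limit.} Let $l_j\to0$, and let $x_j$ be a maximum point of $\Theta(\cdot,T-l_j^2)$. By Step 1, ${\rm dist}(x_j,\partial\Omega)/l_j\to\infty$. The functions
\[
W_j(x,t)=\Theta(x_j+l_jx,\,T+l_j^2t)+\log(\lam l_j^2)
\]
solve $W_t=\Delta W+e^W$ and are bounded at $(0,-1)$. Their gradients and the terms $e^{W_j}$ are locally bounded for $t<0$. By interior estimates, a subsequence converges smoothly on compact sets to a solution $W$ on $\R^N\times(-\infty,0)$. By \eqref{FM} and \eqref{typeI},
\[
e^W\le C/|t|,\qquad|\nabla W|\le C/\sqrt{|t|},\qquad W_t\ge ce^W .
\]

Let $\Gamma$ be the heat kernel of $\R^N$, and put $X(s)=\int\Gamma(x,s)W(x,-1-s)\,dx$. The gradient bound gives $|X(s)-W(0,-1-s)|\le C$ and
\[
-X'(s)=\int\Gamma(x,s)e^{W(x,-1-s)}dx\le Ce^{X(s)} .
\]
Thus $e^{-X(s)}\le C(1+s)$, and $|W(0,t)+\log|t||\le C$ for $t\le-1$. The rescalings $W(lx,l^2t)+2\log l$ therefore converge smoothly on compact sets, along some sequence $l\to\infty$, to a solution $\bar W$ with $\bar W_t>0$.

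The function $J=\log W_t-W$ is bounded below, and it satisfies $J_t-\Delta J=|\nabla\log W_t|^2$. Comparison with heat potentials on an increasing family of cylinders gives
\[
\int_0^\infty\!\!\int_{\R^N}\Gamma(x,s)\,|\nabla\log W_t|^2(x,-1-s)\,dx\,ds\le J(0,-1)-\inf J<\infty .
\]
This integral is invariant under parabolic scaling, and its tail tends to zero. Hence $\nabla\bar W_t\equiv0$. Differentiating the equation in time gives $\bar W_{tt}=e^{\bar W}\bar W_t$, so $\bar W$ does not depend on $x$.

{\em Step 3: conclusion.} Extend $\Theta$ by zero outside $\Omega$. A diagonal argument gives new sequences $x_j$ and $l_j\to0$, with ${\rm dist}(x_j,\partial\Omega)/l_j\to\infty$, for which $W_j(\cdot,-1)$ converges locally uniformly to a constant $\bar w$. By \eqref{typeI}, these functions are uniformly Lipschitz on $\R^N$. Fix $r_0$ with $r_0^2e^{\bar w-2}>K_0$. For large $j$,
\[
W_j(x,-1)\ge\bar w-1-|x|^2/r_0^2\qquad\text{on }\R^N .
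\]
Indeed, this follows from the convergence for $|x|\le Cr_0^2$, and from the Lipschitz bound elsewhere. We now take $s=T-l_j^2$, $x_0=x_j$, $r=r_0l_j$ and $A=\bar w-2-\log(\lam l_j^2)$, with $j$ large.
\end{proof}

We apply these two lemmas to solutions that leave the region of Lemma \ref{red} from above.

\begin{lem}\label{escape}
There are $\eta_0>0$ and $C$ such that, if $\mu\ge0$, $\mu+\eps T_*\le\eta_0$ and $a(T_*)=\delta$, then $\Ti\le T_*+C$.
\end{lem}

\begin{proof}
Otherwise there are solutions $\theta_j$, with times $T_*=T_j$, such that $\mu_j+\eps_jT_j\to0$, $a_j(T_j)=\delta$, and ignition does not occur by the time $T_j+j$. The function $a_j$ passes from $0$ to $\delta$, so $T_j\to\infty$ by \eqref{ric}.

By parabolic estimates, a subsequence of $\theta_j(\cdot,T_j+t)$ converges in $C^1(\bar\Omega)$, locally uniformly for $t\le0$, to a solution $\Theta=w+a\phi+q$ of $(G)_{\lam^*}$. It satisfies
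\[
a(0)=\delta,\qquad\|q\|_\phi\le C_1a^2,\qquad\tfrac12\gamma a^2\le a'\le2\gamma a^2\qquad(t\le0).
\]
In particular $a$ is positive and increasing, and it tends to $0$ as $t\to-\infty$. Continue $\Theta$ to its maximal interval of existence.

We claim that $\Theta$ is nondecreasing in time. Fix $h\in(0,1]$. For $t\le-1$ we have $a(t+h)\le Ca(t)$ and $\|\Theta(t+h)-\Theta(t)\|\le Ca(t)^2$. Since now $F=V(e^u-1-u)$, it follows that $\|F(t+h)-F(t)\|\le Ca(t)^3$. Applying \eqref{duh} with $s\to-\infty$, we get
\[
\|q(t+h)-q(t)\|_\phi\le Ca(t)^3,\qquad\text{whereas}\qquad a(t+h)-a(t)\ge\tfrac12\gamma h\,a(t)^2 .
\]
So $\Theta(t+h)\ge\Theta(t)$ for all sufficiently negative $t$. By comparison this holds as long as both sides exist, which proves the claim.

It follows that $u=\Theta-w\ge0$, and so $a'\ge\frac12\la Vu^2,\phi\ra\ge ca^2$. Thus $\Theta$ blows up in finite time. Let $s$ be given by Lemma \ref{flat}. By (ii), $\theta_j(\cdot,T_j+s)\to\Theta(\cdot,s)$ and $z_j(\cdot,T_j+s)\to0$ uniformly. For large $j$, Lemma \ref{hot} gives ignition by the time $T_j+s+1$. This is a contradiction.
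\end{proof}

\begin{thm}\label{far}
There is $M>0$ such that, for small $\eps$ and all $\mu\ge Mk^2$, we have $\Ti\le C(1+\mu^{-1/2})$. If $\mu=Mk^2$, then moreover $T_*<1/k$ and $a(T_*)=\delta$.
\end{thm}

\begin{proof}
Fix $\mu_0\in(0,\eta_0/2]$ such that Lemma \ref{red} applies for $0\le\mu\le\mu_0$. Suppose first that $Mk^2\le\mu\le\mu_0$, with $M$ large. For $t_0\le t\le\min\{T_*,1/k\}$ we have $\eps t\le k^2$, so \eqref{ric} gives
\[
a'\ge\tfrac14(\gamma a^2+\alpha\mu).
\]
This inequality cannot hold on an interval longer than $4\pi(\alpha\gamma\mu)^{-1/2}\le1/(2k)$. Hence $T_*\le t_0+4\pi(\alpha\gamma\mu)^{-1/2}<1/k$ and $a(T_*)=\delta$. Lemma \ref{escape} gives the bound on $\Ti$.

Next, fix a ball $B_{2r}(x_0)\subset\Omega$. If $\lam\ge K_0/r^2$, then Lemma \ref{hot} applies with $s=A=0$.

The remaining values of $\lam$ lie in a compact subset of $(\lam^*,\infty)$. For each $\lam_0$ in this set, Theorem B, Lemma \ref{flat}, property (ii) and Lemma \ref{hot} give a bound on $\Ti$ for all $(\lam,\eps)$ near $(\lam_0,0)$. A finite covering completes the proof.
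\end{proof}

\section{The ignition threshold for sufficiently small $\eps$}

By (i) and Theorem \ref{far}, it remains to study $0\le\mu\le Mk^2$. We fix a large constant $\Lambda$, then a small constant $\eta$, and then take $\eps$ small. Up to the end of Lemma \ref{sep}, the constants $c,C$ may depend on $\Lambda$ but not on $\eta$. Set
\[
t_1=\frac\Lambda k,\qquad t_2=\frac{\eta^2}\eps,\qquad\rho(t)=\sqrt{\eps\max\{t,t_1\}},\qquad p_-=\sqrt{\frac{c_2}{8\gamma}},\qquad p_+=\sqrt{\frac{4C_2}\gamma}.
\]
Then $k\le\rho\le\eta$ on $[0,t_2]$. At all times,
\[
\mu\le M\rho^2/\Lambda\le\rho^2,\qquad0\le\rho'\le\Lambda^{-3/2}\rho^2 .
\]
For large $\Lambda$, \eqref{ric} therefore gives the following implications on $[t_0,T_*]$:
\begin{align}
a\ge p_+\rho\quad&\Longrightarrow\quad a'\ge\tfrac14\gamma a^2>p_+\rho',\label{up}\\
t\ge t_1,\ \ |a|\le p_-\rho\quad&\Longrightarrow\quad(a+p_-\rho)'\le-\tfrac14c_2\rho^2 .\label{down}
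\end{align}
For small $\eta$, it also shows that $a$ cannot decrease to $-\delta/2$ before the time $\min\{T_*,2t_2\}$. Hence
\begin{equation}\label{exit}
T_*\le2t_2\quad\Longrightarrow\quad a(T_*)=\delta>p_+\rho(T_*).
\end{equation}
Finally, \eqref{init}, \eqref{slave} and $C_1\delta\le\frac12$ give
\begin{equation}\label{upper}
u\le Ck^2\ \text{ on }[0,t_0],\qquad u\le\big(a+\tfrac12|a|+2C_1\rho^2\big)\phi\ \text{ on }[t_0,T_*].
\end{equation}

Let $T(\mu)$ be the largest $T\le t_2$ such that
\[
a\le p_+\rho\ \text{ on }[t_0,T),\qquad a\ge p_-\rho\ \text{ on }[t_1,T).
\]
The second condition is empty if $T\le t_1$. By \eqref{exit}, $T(\mu)<T_*$. If $T=T(\mu)<t_2$, exactly one of two cases occurs. Either $a(T)=p_+\rho(T)$, and we call $\mu$ {\em hot}; or $T\ge t_1$ and $a(T)\le p_-\rho(T)$, and we call $\mu$ {\em cold}.

\begin{lem}\label{alt}
The following statements hold.
\begin{enumerate}
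\item If $\mu$ is hot, then $\Ti\le T(\mu)+C/k$.
\item If $\mu$ is cold, then $\theta\le w+C\rho(T(\mu))$ in $\Omega\times(0,\infty)$.
\item There is $\mu_c\in(0,Mk^2)$ with $T(\mu_c)=t_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $T=T(\mu)$.

1. By \eqref{up}, $a>p_+\rho$ and $a'\ge\gamma a^2/4$ on $(T,T_*]$. Thus $T_*\le T+C/k\le2t_2$ and $a(T_*)=\delta$. Lemma \ref{escape} applies if $3\eta^2\le\eta_0$.

2. By \eqref{down}, $a<p_-\rho$ on $(T,T_*]$, so $T_*>2t_2$ by \eqref{exit}. We may assume $\Lambda^{3/2}\ge8p_-/c_2$. Since $T\rho(T)\ge\Lambda^{3/2}$, \eqref{down} gives a time $s\in[T,2T]$ with $a(s)\le-p_-\rho(s)$. For small $\eta$, \eqref{upper} yields $u(s)\le0$. For large $\Lambda$ we also have $z(s)\ge c_2\Lambda k^2\ge\mu$, so $\lam Y^m\le\lam^*$ at time $s$. By (i), $\theta\le w$ for $t\ge s$. For $t\le s$, \eqref{upper} gives $u\le C\rho(T)$.

3. The arguments above show that $\mu$ is hot exactly when $a(t)>p_+\rho(t)$ for some $t\in[t_0,t_2]$ with $t<T_*$. Likewise, $\mu$ is cold exactly when $a(t)<p_-\rho(t)$ for some $t\in[t_1,t_2]$ with $t<T_*$. By continuous dependence, the hot and cold values form disjoint open subsets of $[0,Mk^2]$. The value $0$ is cold by (i), and $Mk^2$ is hot by Theorem \ref{far}. Since the interval is connected, some value is neither.
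\end{proof}

We next describe the approach to $w$ more precisely.

\begin{lem}\label{early}
For $t_0\le t\le\min\{t_1,T(\mu)\}$ we have
\begin{equation}\label{earlyeq}
\Big|a(t)+\frac1{\gamma t}\Big|\le C\Big(\frac{\log t}{t^2}+k\Big).
\end{equation}
\end{lem}

\begin{proof}
On this interval $\mu+\eps t\le Ck^2$, so \eqref{F2} gives $a'=\gamma a^2+O(|a|^3+k^2)$. By \eqref{ric}, there is $C_3$ such that $\gamma a^2/4\le a'\le3\gamma a^2$ whenever $a\le-C_3k$. Let $[t_0,t']$ be the largest initial subinterval on which $a\le-C_3k$. On it we have $-a\asymp1/t$, and therefore
\[
(1/a)'=-\gamma+O(t^{-1}+k^2t^2),\qquad1/a+\gamma t=O(\log t+k^2t^3).
\]
Multiplying the last relation by $a/(\gamma t)$ gives \eqref{earlyeq} on $[t_0,t']$. If $t'$ is not the end of the interval, then $t'\asymp1/k$. After $t'$ we have $-C_3k\le a\le p_+\rho$, so both $a$ and $1/t$ are $O(k)$.
\end{proof}

The following lemma replaces the missing comparison principle. It shows that the extra heat produced by a larger $\lam$ outweighs the extra consumption.

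\begin{lem}\label{sep}
Let $0\le\mu_1<\mu_2\le Mk^2$ and $T=\min\{T(\mu_1),T(\mu_2)\}$. The corresponding solutions satisfy
\[
a_2(T)-a_1(T)\ge c(\mu_2-\mu_1)\exp\big(c\rho(T)^3/\eps\big).
\]
\end{lem}

\begin{proof}
Set
\[
v=\frac{\theta_2-\theta_1}{\mu_2-\mu_1},\qquad\zeta=\frac{z_2-z_1}{\mu_2-\mu_1},\qquad D=\la v,\phi\ra .
\]
Regard $R$ as a function of $(\theta,\mu,z)$. Then $(R_2-R_1)/(\mu_2-\mu_1)=A_1v+A_2-A_3\zeta$, where $A_1,A_2,A_3$ are the averages of
\[
R(1+b\eps\theta)^{-2},\qquad R,\qquad mR/(1-z)
\]
along the segment joining the two states. On $[0,T]$ we have $c\le A_i\le C$, and $\xi=O(\rho^2)$ along this segment. By \eqref{upper}, \eqref{slave} and Lemma \ref{early},
\begin{equation}\label{A1}
\begin{aligned}
A_1-V&\le C\rho&&\text{for }0\le t\le T,\\
|A_1-V|&\le C\rho&&\text{for }t_1/2\le t\le T,\\
A_1-V&=\tfrac12(a_1+a_2)V\phi+O(\rho^2)&&\text{for }t_1\le t\le T.
\end{aligned}
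\end{equation}
The function $v$ vanishes initially and on $\partial\Omega$, and it solves
\[
v_t=Lv+G,\qquad G=(A_1-V)v+A_2-A_3\zeta .
\]
In particular $D'=\la G,\phi\ra$. Since $\eps T\le1$, \eqref{sys} and Gronwall's inequality give
\begin{equation}\label{zeta}
\|\zeta(t)\|\le C\eps\int_0^t(1+\|v(s)\|)\,ds .
\end{equation}

{\em Step 1: $t\le\min\{T,t_1\}$.} As long as $|A_3\zeta|\le A_2/2$, the maximum principle gives $v\ge0$. Then $v_t\ge\Delta v+c$, so $D\ge c$ for $t\ge1$. Also $G\le Ckv+C$, so $D'\le CkD+C$ and $D\le Ct$. The last estimate in \eqref{semi}, applied on unit time intervals, now gives $\|v(t)\|\le C(1+t)$. Then $\|\zeta\|\le Ck$ by \eqref{zeta}. For small $\eps$, all these estimates therefore hold up to the time $\min\{T,t_1\}$.

If $T\le t_1$, this proves the lemma, because $\rho(T)^3/\eps=\Lambda^{3/2}$. Suppose that $T>t_1$. On $[t_1/2,t_1]$ we have $\|G\|\le C$ and $D'\ge c-CkD$. Together with \eqref{duh}, this gives
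\begin{equation}\label{start}
D(t_1)\ge c/k,\qquad\|Qv(t_1)\|\le C .
\end{equation}

{\em Step 2: $t_1\le t\le T$.} Define $\nu$ by $\nu\int V\phi^2=\gamma/4$. We claim that
\begin{equation}\label{cone}
\|Qv\|\le\nu D,\qquad D'\ge\gamma p_-\rho D .
\end{equation}
Suppose that \eqref{cone} holds on $[t_1,t]$. Then $D$ is increasing there, and $\int_{t_1}^tD\le CD(t)/k$. Since $\eps/k\le\rho^2$, \eqref{zeta} gives
\[
\|\zeta\|\le C(k+\eta^2)+C\rho^2D .
\]
For small $\eta$ it follows that $A_2-A_3\zeta\ge-C\rho^2D$. Using \eqref{A1} and $a_i\ge p_-\rho$, we obtain
\[
D'\ge\tfrac12(a_1+a_2)\big(2\gamma D+\la V\phi^2,Qv\ra\big)-C\rho^2D\ge\big(\tfrac74\gamma p_--C\eta\big)\rho D\ge\tfrac32\gamma p_-\rho D .
\]
Moreover $\|G\|\le C\rho D+C\le C\eta D$, since $\rho D\ge c$ by \eqref{start}. Hence \eqref{duh} gives
\[
\|Qv\|\le C+C\eta D\le\tfrac12\nu D .
\]
Both inequalities in \eqref{cone} are thus strictly improved. They hold strictly at $t_1$, by \eqref{start} and the same computation of $D'$. The claim follows by continuity.

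Integrating \eqref{cone} completes the proof, since $\int_{t_1}^T\rho\,dt=\frac23\big(\rho(T)^3/\eps-\Lambda^{3/2}\big)$.
\end{proof}

We fix $\mu_c$ as in Lemma \ref{alt} and put $\lam_c=\lam^*e^{\mu_c}$. We can now prove the first result announced in the introduction.

\begin{thm}\label{main}
There are positive constants $\eps_0$, $c_*$ and $C$, depending only on $\Omega,m,b,d_0$, with the following property. Let $0<\eps\le\eps_0$, $0\le d\le d_0$ and $\lam>0$. Suppose that $|\lam-\lam_c|\ge e^{-c_*/\eps}$, and set $\ell=\log(2+|\lam-\lam_c|^{-1})$.
\begin{enumerate}
\item If $\lam<\lam_c$, then $\theta\le w+C(\eps\ell)^{1/3}$ in $\Omega\times(0,\infty)$.
\item If $\lam>\lam_c$, then $\max_{\bar\Omega}\theta$ reaches $c_0/\eps$ at a time $\Ti\le C\eps^{-1/3}\ell^{2/3}$.
\end{enumerate}
\end{thm}

\begin{proof}
The cases $\mu\le0$ and $\mu\ge Mk^2$ follow from (i) and Theorem \ref{far}. Otherwise let $T=T(\mu)$, and let $a_c$ correspond to $\mu_c$. By Lemma \ref{sep}, $a(T)-a_c(T)$ has the sign of $\mu-\mu_c$. Since this difference is at most $2\delta$ in absolute value, the same lemma gives
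\[
\rho(T)^3\le C\eps\ell .
\]
If $c_*$ and $\eps_0$ are small, then $\rho(T)<\eta$, so $T<t_2$. Thus $\mu$ is hot or cold.

If $\mu<\mu_c$, then $a(T)<a_c(T)\le p_+\rho(T)$, so $\mu$ is cold. If $\mu>\mu_c$, then either $T<t_1$ or $a(T)>a_c(T)\ge p_-\rho(T)$, so $\mu$ is hot. The two estimates now follow from Lemma \ref{alt} and $T\le\rho(T)^2/\eps$.
\end{proof}

For small $\eps$ the two conclusions exclude each other. They therefore determine $\lam_c$ to within $2e^{-c_*/\eps}$.

\subsection{Asymptotic expansion of the threshold}

We now compute $\lam_c$ from the solution with $\mu=\mu_c$. The Riccati equation for $a$ is converted into a linear equation of second order. The condition $a\ge p_-\rho$ then says that the solution of this linear equation decays, and this selects an eigenvalue.

\begin{thm}\label{unif}
Formula \eqref{uniform} holds as $\eps\to0$, uniformly for $0\le d\le d_0$.
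\end{thm}

\begin{proof}
We work on $[t_0,t_2]$ and write $\bar\rho=\rho+1/t$. By Lemmas \ref{red} and \ref{early},
\[
|a|\le C\bar\rho,\qquad H\le C\bar\rho^{\,2},\qquad\|\xi\|\le C\rho^2 .
\]
Note also that $\eps\le\rho^3$ and $\rho^2\le Ck^2(1+kt)$.

{\em Step 1: the equation for $a$ to third order.} By the definition of $\psi$,
\[
(\partial_t-L)(q-a^2\psi)=Q\big(F-\tfrac12Va^2\phi^2-2aa'\psi\big).
\]
The right side is $O((t+3/\kappa)^{-3}+\rho^2)$ by \eqref{F2}. Hence \eqref{duh} gives $q=a^2\psi+O(t^{-3}+\rho^2)$. Expanding $F$ one order further, we find
\[
F=V\Big(\tfrac12a^2\phi^2+a^3\big(\phi\psi+\tfrac16\phi^3\big)+\mu_c-mz\Big)+O(t^{-4}+\rho^2\bar\rho).
\]
In the formula \eqref{sys} for $z$, we have $R=V+aV\phi+O(\bar\rho^{\,2})$ after time $t_0$, and $R=V+O(1)$ before. These errors contribute $O(\eps+\eps t\rho^2)=O(\rho^3)$ to $z$. Therefore
\begin{equation}\label{ode}
a'=\gamma a^2+\alpha\mu_c-U(t)+f(t),
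\end{equation}
where $U$ is given by \eqref{U} and
\begin{equation}\label{f}
f(t)=\gamma_3a^3-m\eps\int_{t_0}^ta(s)\,\la V\phi,S(t-s)(V\phi)\ra\,ds+O(t^{-4}+\rho^2\bar\rho).
\end{equation}

{\em Step 2: two linear equations.} Let $t_*=k^{-1/2}$, and set
\[
y(t)=t_*\exp\Big(-\gamma\int_{t_*}^ta(s)\,ds\Big).
\]
By \eqref{ode}, $y''=\gamma(U-\alpha\mu_c-f)y$. Put $h(t)=t^{-1/2}+(kt)^{1/2}$. On $[t_0,t_1]$ we have $k^{1/4}\le h\le C$, and $\int_{t_0}^{t_1}h\,dt/t\le C$. Lemma \ref{early} gives
\begin{equation}\label{y1}
-\gamma ta(t)=1+O(h),\qquad y(t)=te^{O(h)}\qquad\text{on }[t_0,t_1].
\end{equation}
Since $a\ge p_-k$ after $t_1$, we also have
\begin{equation}\label{y2}
0<y(t)\le Cte^{-ckt}\qquad\text{on }[t_0,t_2].
\end{equation}

The potential satisfies $U(0)=0$ and $U'\asymp\eps$. By scaling and the min-max principle, $E\asymp k^2$. Let $y_0>0$ be the corresponding eigenfunction, normalized by $y_0'(0)=1$, so that $y_0''=(\gamma U-E)y_0$. It is first concave, and then convex and decreasing. Thus $y_0'\le1$ and $y_0''\ge-Et$, which gives
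\begin{equation}\label{y0}
0<y_0\le t,\qquad y_0=t(1+O(k^2t^2)),\qquad y_0'=1+O(k^2t^2).
\end{equation}
It follows from \eqref{y1}--\eqref{y0} that
\[
I:=\int_{t_0}^{t_2}yy_0\,dt\asymp\frac1\eps .
\]

{\em Step 3: the Wronskian.} We have $(y'y_0-yy_0')'=(E-\gamma\alpha\mu_c-\gamma f)yy_0$. The Wronskian is $O(1)$ at $t_0$. It is exponentially small at $t_2$, because $kt_2=\eta^2k^{-2}$. Hence
\begin{equation}\label{wr}
\Big(\alpha\mu_c-\frac E\gamma\Big)I=-\int_{t_0}^{t_2}fyy_0\,dt+O(1).
\end{equation}
Since $yy_0\le Ct^2e^{-ckt}$, the error term in \eqref{f} contributes $O(1)$ to this integral. So does the cubic term on $[t_1,t_2]$. Using \eqref{y1} and \eqref{y0} on $[t_0,t_1]$, we get
\begin{equation}\label{cubic}
\int_{t_0}^{t_2}a^3yy_0\,dt=-\gamma^{-3}\log\frac1k+O(1).
\end{equation}
Finally, $\int_{t_0}^t|a|\le C(\log(1/k)+k^2t^2)$, so the middle term of \eqref{f} contributes $O(\log(1/k))$. Thus
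\[
\alpha\mu_c=E/\gamma+O(\eps\log(1/\eps)).
\]
Since $\lam_c/\lam^*=1+\mu_c+O(k^4)$, the theorem follows.
\end{proof}

When $d$ is fixed, the logarithmic term can be evaluated.

\begin{thm}\label{three}
For each fixed $d\ge0$, the expansion \eqref{expansion} holds as $\eps\to0$.
\end{thm}

\begin{proof}
Constants may now depend on $d$. We have $S(t)=\Pi+O(e^{-ct})$ in the operator norm of $L^2(\Omega)$, so $U(t)=m\sigma\eps t+O(\eps)$. The last term can be absorbed in the error of \eqref{f}. We may therefore repeat the previous proof with
\[
\gamma U(t)=\beta t,\qquad\beta=\gamma m\sigma\eps .
\]
Then $y_0$ is a multiple of ${\rm Ai}(\beta^{1/3}t-\omega_0)$, and $E=\omega_0\beta^{2/3}$.

The integral in \eqref{f} equals $\sigma_1\int_{t_0}^ta+O(1)$. By Lemma \ref{early} and the bound $|a|\le p_+\rho$ after $t_1$,
\[
\int_{t_0}^ta(s)\,ds=-\frac1\gamma\log\frac1k+O\big(1+|\log kt|+k^2t^2\big).
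\]
Inserting this and \eqref{cubic} in \eqref{wr}, we obtain
\begin{equation}\label{almost}
\alpha\mu_c=\frac E\gamma+\Big(\frac{\gamma_3}{\gamma^3I}-\frac{m\sigma_1\eps}\gamma\Big)\log\frac1k+O(\eps).
\end{equation}

It remains to compute $I$. Since $y_0'''=(\beta t-E)y_0'+\beta y_0$, we have
\[
(y'y_0'-yy_0'')'=(E-\gamma\alpha\mu_c-\gamma f)\,yy_0'-\beta yy_0 .
\]
We integrate this identity over $[t_*,t_2]$. By \eqref{y1} and \eqref{y0}, the expression $y'y_0'-yy_0''$ equals $1+O(k^{1/4})$ at $t_*$. It is exponentially small at $t_2$. By \eqref{f} and \eqref{almost},
\[
|E-\gamma\alpha\mu_c|+|f|\le Ct^{-3}+C\eps(1+kt)^2\log\frac1k .
\]
The first term on the right of the identity therefore contributes $O(1/t_*+k\log(1/k))=O(k^{1/2})$. Also $\beta\int_{t_0}^{t_*}yy_0=O(k^{3/2})$. We conclude that $\beta I=1+O(k^{1/4})$. Since $\log(1/k)=\frac13\log(1/\eps)$, \eqref{almost} becomes
\[
\mu_c=\frac{\omega_0(m\sigma\eps)^{2/3}}{\alpha\gamma^{1/3}}+\frac{\gamma_3\sigma-\gamma\sigma_1}{3\alpha\gamma^2}\,m\eps\log\frac1\eps+O(\eps),
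\]
which gives \eqref{expansion}.
\end{proof}

We close with two evaluations of the coefficients.

\medskip
\noindent{\bf Example 1.} {\em The cylindrical vessel.} Let $\Omega$ be the unit disc, and put $s=(1-|x|^2)/(1+|x|^2)$. Then
\[
\lam^*=2,\qquad V=2(1+s)^2,\qquad\phi=\frac{s}{\sqrt{\pi(3-4\log2)}},
\]
and $V\,dx$ becomes $4\pi\,ds$ on $0<s<1$. It follows that $\alpha\gamma=(3-4\log2)^{-2}$. The ratio $\sigma/\alpha$ equals $4$ if $d>0$, and $17/3$ if $d=0$. Hence
\[
K_1=\omega_0\Big(\frac\sigma\alpha\,(3-4\log2)\Big)^{2/3}\approx\begin{cases}2.195&\text{if }d>0,\\2.769&\text{if }d=0.\end{cases}
\]
For small $\eps$ the solid thus has the higher explosion limit, since its reactant is not replenished at the hot center. Theorem \ref{unif} describes the passage between the two values, which takes place when $d$ is of order $\eps^{1/3}$.

\medskip
\noindent{\bf Example 2.} {\em Uniform temperature.} This model is not a case of $(P)_{\lam,\eps}$, but it provides a check on the formulas. It corresponds to the formal substitution $|\Omega|=1$, $V=\phi=1$, $\psi=0$. This gives $K_1=2^{1/3}\omega_0\approx2.946$, the constant of Kassoy and Li\~n\'an \cite{KL}, and $K_2=-4/9$.

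\end{document}
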